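\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\oo}{\mathscr O}
\newcommand{\dd}{\mathscr D}
\newcommand{\scrt}{\mathscr T}
\newcommand{\mm}{\mathcal M}
\newcommand{\nn}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gr}{\mathrm{Gr}}
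\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\mexp}{\widetilde\alpha}

\begin{document}

\title[Injectivity for the graded de Rham complex]{Injectivity theorems for the graded de Rham complex of a Hodge module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the injectivity theorem for Hodge modules from the lowest piece of the Hodge filtration to every graded piece of the de Rham complex. For a mixed Hodge module, an effective divisor $D$ and a line bundle $L\sim_\QQ aD$, we bound the failure of injectivity by nearby and vanishing cycles along $D$. We deduce Wu's injectivity theorem and the full Kodaira--Saito vanishing theorem. For $p$-forms on a smooth $n$-fold and $0<a\le1$, injectivity holds when the minimal exponent of $D$ is at least $n-p+a$. We show that this bound is optimal for every $a$ and every positive value of $n-p$.
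\end{abstract}

\maketitle

\section{Introduction}

Koll\'ar's injectivity theorem \cite{Kol} is a strengthening of Kodaira vanishing. L.~Wu extended it to Hodge modules, building on arguments of Esnault--Viehweg \cite{EV92}, Schnell \cite{Sch} and Suh \cite{Suh}. For a mixed Hodge module $M$, let $p(M)$ be the index at which the Hodge filtration starts, and put $S(M)=\Gr^F_{p(M)}\DR(M)$.

\begin{theorem}[{\cite[Theorem 1.4]{Wu15}}]\label{wu}
Let $M$ be a polarizable pure Hodge module with strict support a projective variety $X$, and let $E$ be an effective divisor. Suppose that $L$ is nef and big, or that $L$ is semi-ample and $H^0(X,L^m(-E))\ne0$ for some $m>0$. Then all the maps
\[H^i(X,S(M)\otimes L)\longrightarrow H^i(X,S(M)\otimes L(E))\]
are injective.
\end{theorem}

Wu derives this from a statement in which positivity is replaced by an isomorphism $L^N\simeq\oo_X(D)$, with $D$ supported on a normal crossings divisor and $N\gg0$ \cite[Theorem 1.3]{Wu15}. There are now versions for real Hodge modules and real divisors \cite{Wu18}, and for semi-positive bundles on K\"ahler spaces \cite{SZ}. For the canonical sheaf there are log canonical versions \cite{Amb,Fuj,CP,CCM}. All of these concern the lowest graded piece. (The higher injectivity theorems of \cite{Kov,CDO} are of a different kind: they are local statements about duals of Du Bois complexes.) In contrast, the Kodaira--Saito theorem \cite[\S2.g]{Sai90} gives
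\begin{equation}\label{KS}
H^i(X,\Gr^F_k\DR(M)\otimes L)=0,\qquad i>0,
\end{equation}
for $L$ ample and \emph{every} $k$. The purpose of this paper is to prove an injectivity theorem for every $k$.

One cannot simply replace $S(M)$ by $\Gr^F_k\DR(M)$ in Theorem \ref{wu}, as $\Omega^1$ on a quartic surface already shows (Remark \ref{quartic}). The right model is a result of Esnault and Viehweg \cite[\S3]{EV86} on the vanishing of restriction maps. In dual form, it says that
\[H^q(X,\Omega^p_X\otimes L)\longrightarrow H^q(X,\Omega_X^p(\log D)\otimes L)\]
is injective for all $p$ and $q$ when $X$ and $D\in|L^N|$ are smooth. So we consider the map from $M$ to its localization $M(*D)$.

When $M$ or $D$ is singular, there is an obstruction. Let $V$ be the $V$-filtration of $M$ along $D$, indexed so that $\Gr^V_0$ gives the unipotent vanishing cycles and the $\Gr^V_\alpha$ with $\alpha<0$ give the nearby cycles. Let $\Phi_\alpha$ be the associated graded of $\Gr_\alpha^V$ for the monodromy filtration. It has graded de Rham complexes, which are complexes of coherent sheaves supported on $D$; see Definition \ref{phi} and Section \ref{ambient}.

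\begin{theorem}\label{main}
Let $X$ be a complex projective variety, $M$ a mixed Hodge module on $X$, and $D$ an effective Cartier divisor. Let $L$ be a line bundle with $L\sim_\QQ aD$ for a rational number $a>0$. Then for all $i$ and $k$, the kernel of the natural map
\[H^i(X,\Gr^F_k\DR(M)\otimes L)\longrightarrow H^i(X,\Gr^F_k\DR(M(*D))\otimes L)\]
has dimension at most
\[\sum_{-a<\alpha\le0}\dim H^i(D,\Gr^F_k\DR(\Phi_\alpha)\otimes L).\]
In particular, the map is injective if $F_k\Phi_\alpha=0$ for $-a<\alpha\le0$. For $k=p(M)$, the same bound holds for the kernel of
\[H^i(X,S(M)\otimes L)\longrightarrow H^i(X,S(M)\otimes L(E)),\]
where $E$ is any effective Cartier divisor supported on $D$.
\end{theorem}

If $a$ is small, only $\alpha=0$ contributes. If $M$ is pure with strict support $X$, then $F_{p(M)}\Phi_0=0$. Thus the case $k=p(M)$ gives the dual of \cite[Theorem 1.3]{Wu15}. For a general divisor there is no obstruction for any $k$.

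\begin{corol}\label{general}
Let $M$ be a mixed Hodge module on a projective variety $X$. Suppose that $L^m$ is globally generated for some $m\geq1$, and let $D\in|L^m|$ be general. Then
\[H^i(X,\Gr^F_k\DR(M)\otimes L)\longrightarrow H^i(X,\Gr^F_k\DR(M(*D))\otimes L)\]
is injective for all $i$ and $k$.
\end{corol}

Together with Serre vanishing, this implies \eqref{KS} for all $k$; see Remark \ref{KSproof}. When $L$ is not proportional to $D$, an auxiliary divisor is needed. It has no effect on the lowest graded piece.

\begin{theorem}\label{aux}
Let $X$, $M$ and $D$ be as in Theorem \ref{main}, and let $L$ be a line bundle such that $L-aD$ is semi-ample for all small rational $a>0$. Fix a sufficiently small $a$, and let $H$ be a general member of a base-point-free multiple $|N(L-aD)|$. If $F_k\Phi_0=0$, then
\[H^i(X,\Gr^F_k\DR(M(!H))\otimes L)\longrightarrow H^i(X,\Gr^F_k\DR(M(*D)(!H))\otimes L)\]
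is injective for all $i$. If moreover $k=p(M)$, then so is the map from $H^i(X,S(M)\otimes L)$ to $H^i(X,S(M)\otimes L(E))$, for every effective Cartier divisor $E$ supported on $D$.
\end{theorem}

Under either hypothesis of Theorem \ref{wu} there is such a divisor $D\ge E$. So Theorem \ref{wu} follows from the case $k=p(M)$.

For the constant Hodge module, the obstruction is measured by the minimal exponent $\mexp(D)$, which is $\infty$ when $D$ is smooth. We normalize the spectrum of an isolated singularity so that its least element is the minimal exponent.

\begin{theorem}\label{forms}
Let $X$ be a smooth projective variety of dimension $n$, $D$ a reduced divisor, and $L\sim_\QQ aD$ a line bundle, with $0<a\le1$. Let $\mu:X'\to X$ be a log resolution of $(X,D)$ which is an isomorphism over $X\setminus D$, and put $D'=(\mu^*D)_{\rm red}$. Then
\begin{equation}\label{formmap}
H^q(X,\Omega_X^p\otimes L)\longrightarrow H^q(X',\Omega^p_{X'}(\log D')\otimes\mu^*L)
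\end{equation}
is injective in each of the following cases:
\begin{enumerate}
\item $\mexp(D)\ge n-p+a$;
\item $\mexp(D)>p$;
\item $|p+q-n|>\dim\Sing D$.
\end{enumerate}
In case \textup{(1)}, the map to $H^q(X,\Omega^p_X(\log D)\otimes L)$ is also injective, where $\Omega^p_X(\log D)$ is the reflexive sheaf of logarithmic forms. If $D$ has isolated singularities and $p+q=n$, the dimension of the kernel of \eqref{formmap} is at most the number of spectral numbers of $D$ in $[q,q+a)$, counted with multiplicity.
\end{theorem}

Condition (1) says that $(X,aD)$ is $(n-p)$-log canonical in the sense of Musta\c t\u a and Popa \cite[Corollary C]{MP}. For $p=n$ it is the log canonicity of the classical theorems. In that case Koll\'ar's theorem removes the condition when $L$ is semi-ample, and one would like to remove it for every $p$. This is impossible, and the bound cannot even be lowered.

\begin{theorem}\label{sharp}
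Let $r\ge1$ be an integer, $a\in(0,1]$ a rational number, and $\varepsilon>0$. There exist $X$, $D$ and $L$ as in Theorem \ref{forms}, with $L$ ample and $D$ having isolated singularities, such that $\mexp(D)>r+a-\varepsilon$ and \eqref{formmap} is not injective for $(p,q)=(n-r,r)$.
\end{theorem}

Conditions (2) and (3) and the bound by the spectrum are sharp as well; see Example \ref{node}.

As in \cite{EV86,Wu15}, the global input is the degeneration of a Hodge--de Rham spectral sequence on a cyclic cover. This gives an injectivity statement for the filtered pieces $F_k$ of a logarithmic de Rham complex. The new step is Proposition \ref{square}, which passes from these filtered pieces to the graded pieces $\Gr^F_k\DR(M)\otimes L$.

Sections 2 and 3 collect what we need about $V$-filtrations and logarithmic de Rham complexes. Section 4 proves the main estimate along a smooth divisor, and Section 5 deduces the general case. Sections 6 and 7 contain the proofs of Theorems \ref{forms} and \ref{sharp}.

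\section{Hodge modules and $V$-filtrations}

We work with algebraic, graded-polarizable mixed Hodge modules and with right $\dd$-modules. The cohomology of a complex means its hypercohomology. In this section $Y$ is a smooth quasi-projective variety, and $(\mm,F)$ is the filtered $\dd_Y$-module underlying a mixed Hodge module $M$.

\subsection{The de Rham complex}
The complex $\DR(\mm)$ has $\mm\otimes\bigwedge^j\scrt_Y$ in degree $-j$, and its subcomplex $F_k\DR(\mm)$ has $F_{k-j}\mm\otimes\bigwedge^j\scrt_Y$ in that degree. A mixed Hodge module on a subvariety $X\subseteq Y$ is a mixed Hodge module on $Y$ supported on $X$. The objects $\Gr^F_k\DR(M)$ of $D^b_{\rm coh}(X)$ do not depend on the embedding. Strictness of the direct image to a point takes the following form.

\begin{theorem}[{\cite[Theorem 2.14]{Sai90}}]\label{strict}
If $M$ has projective support, then the map $H^i(Y,F_k\DR(\mm))\to H^i(Y,\DR(\mm))$ is injective for all $i$ and $k$.
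\end{theorem}

We say that a filtered $\dd$-module is \emph{of Hodge type} if it is a direct summand of one underlying a mixed Hodge module. Theorem \ref{strict} passes to direct summands.

\subsection{The $V$-filtration}
Let $Z\subset Y$ be a smooth divisor with local equation $t$, and let $j:Y\setminus Z\to Y$ be the inclusion. Put $M(*Z)=j_*j^*M$ and $M(!Z)=j_!j^*M$. The $V$-filtration along $Z$ is increasing, exhaustive and discretely indexed by $\QQ$, and $t\partial_t-\alpha$ is nilpotent on $\Gr^V_\alpha\mm$. We use the following facts from \cite[\S3.1, \S3.2, \S3.5]{Sai88} and \cite[\S2]{Sai90}.
\begin{itemize}
\item[(V1)] $t:F_pV_\alpha\mm\to F_pV_{\alpha-1}\mm$ is bijective for $\alpha<0$.
\item[(V2)] $\partial_t:F_p\Gr^V_\alpha\mm\to F_{p+1}\Gr^V_{\alpha+1}\mm$ is bijective for $\alpha>-1$.
\item[(V3)] For $M(*Z)$, (V1) also holds at $\alpha=0$. For $M(!Z)$, (V2) also holds at $\alpha=-1$. The maps $M(!Z)\to M\to M(*Z)$ induce filtered isomorphisms on $V_{<0}$.
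\item[(V4)] For $-1\le\alpha\le0$, the functor $M\mapsto F_p\Gr^V_\alpha\mm$ is exact. (Nearby and vanishing cycles are exact functors, and morphisms of mixed Hodge modules are strict.)
\item[(V5)] Suppose that $\DR(\mm)$ is constructible for a Whitney stratification whose strata are transversal to $Z$. Then $Z$ is non-characteristic, and $V_{-1}\mm=\mm$.
\end{itemize}
It follows from (V1) and (V3) that
\begin{equation}\label{saturated}
F_pV_\alpha\mm=V_\alpha\mm\cap j_*j^*F_p\mm
\end{equation}
for $\alpha<0$, and also for $\alpha=0$ if $M=M(*Z)$. By (V2), we have $F_p\mm=\sum_{i\geq0}F_{p-i}V_0\mm\cdot\partial_t^i$. So the filtered module underlying $M(*Z)$ depends only on $(j^*\mm,F)$, compatibly with direct sums. Consequently every module $\nn$ of Hodge type on $Y\setminus Z$ has an extension $j_*\nn$ of Hodge type, which satisfies (V1) for all $\alpha\le0$.

\begin{lemma}\label{exact}
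For $\alpha\le0$, the functor $M\mapsto F_pV_\alpha\mm$ is exact.
\end{lemma}
\begin{proof}
Let $\alpha<0$, and apply the functor to a short exact sequence. We get a complex of coherent sheaves which is exact off $Z$. By (V1), $t$ acts injectively on it, and the cokernel is obtained by applying $F_p(V_\alpha/V_{\alpha-1})$. This cokernel is exact by (V1) and (V4). So $t$ acts bijectively on the cohomology sheaves, which vanish by Nakayama's lemma. The case $\alpha=0$ now follows from (V4).
\end{proof}

\section{Logarithmic de Rham complexes}\label{logsec}

Keep $Y$ and $Z$ as above. Let $H$ be a second smooth divisor, possibly empty, which meets $Z$ transversally. For a normal crossings divisor $\Sigma$, a \emph{logarithmic module} along $\Sigma$ is a right module $\nn$ over the subring of $\dd_Y$ generated by $\oo_Y$ and $\scrt_Y(-\log\Sigma)$. Its de Rham complex $\DR_\Sigma(\nn)$ and the filtration on it are defined as before, with $\scrt_Y(-\log\Sigma)$ in place of $\scrt_Y$.

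For computations near a point of $Z$, we choose a commuting frame $\partial_t,\xi_1,\dots,\xi_m$ of $\scrt_Y(-\log H)$ with $\xi_it=0$. We write $K(\nn)$ for the filtered Koszul complex of $\xi_1,\dots,\xi_m$ acting on $\nn$.

\subsection{Comparison with the de Rham complex}
Let $V_\alpha\DR_H(\mm)\subseteq\DR_H(\mm)$ be the subcomplex whose term of degree $-j$ is the sum of the images of
\[V_\alpha\mm\otimes{\textstyle\bigwedge^j}\scrt_Y(-\log(Z+H))\quad\text{and}\quad V_{\alpha-1}\mm\otimes{\textstyle\bigwedge^j}\scrt_Y(-\log H).\]
Locally, with the induced filtration,
\begin{equation}\label{cone}
F_kV_\alpha\DR_H(\mm)=\Cone\bigl(\partial_t:F_{k-1}K(V_{\alpha-1}\mm)\to F_kK(V_\alpha\mm)\bigr).
\end{equation}
For $H=\emptyset$ the next lemma is the known logarithmic comparison theorem; see Wei \cite{Wei}.

\begin{lemma}\label{compare}
Let $(\mm,F)$ be of Hodge type.
\begin{enumerate}
\item $V_0\DR_H(\mm)\to\DR_H(\mm)$ is a filtered quasi-isomorphism.
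\item If $\mm=j_*j^*\mm$ as a module of Hodge type, then the natural map $\DR_{Z+H}(V_0\mm)\to V_0\DR_H(\mm)$ is a filtered isomorphism.
\item If $\mm$ underlies $M(!Z)$, then $\DR_{Z+H}(V_{<0}\mm)\to\DR_H(\mm)$ is a filtered quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{cone} and (V2), the complex $F_k\Gr^V_\alpha\DR_H(\mm)$ is acyclic for $\alpha>0$. In case (3) it is also acyclic for $\alpha=0$. The map $\DR_{Z+H}(V_\alpha\mm)\to V_\alpha\DR_H(\mm)$ is given by $t$ on the first term of the cone and by the identity on the second. So it is a filtered isomorphism whenever (V1) holds at $\alpha$.
\end{proof}

Suppose that $H$ satisfies the transversality condition in (V5). Applying the lemma with $(H,\emptyset)$ in place of $(Z,H)$, we obtain natural isomorphisms
\begin{equation}\label{nonchar}
\begin{aligned}
\Gr^F_k\DR(M(!H))&\simeq\Gr^F_k\DR_H(\mm),\\
\Gr^F_k\DR(M(*H))&\simeq\Gr^F_k\DR_H(\mm)\otimes\oo_Y(H).
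\end{aligned}
\end{equation}

\subsection{The Euler operator}
The vector field $t\partial_t$ defines a canonical section $\theta$ of $\scrt_Y(-\log(Z+H))|_Z$, and there is an exact sequence
\[0\longrightarrow\oo_Z\cdot\theta\longrightarrow\scrt_Y(-\log(Z+H))|_Z\longrightarrow\scrt_Z(-\log H|_Z)\longrightarrow0.\]
Let $\cQ$ be a filtered logarithmic module along $Z+H$ which is killed by $t$. Then $\theta$ is an endomorphism of $\cQ$, and locally
\begin{equation}\label{conetheta}
F_k\DR_{Z+H}(\cQ)=\Cone\bigl(\theta:F_{k-1}K(\cQ)\to F_kK(\cQ)\bigr).
\end{equation}
If $\theta$ acts by a scalar, its symbol acts by zero on $\Gr^F\cQ$. Then $\Gr^F\cQ$ is a graded module over $\operatorname{Sym}\scrt_Z(-\log H|_Z)$. We write $\Gr^F_k\DR_H(\cQ)$ for the degree $k$ part of its Koszul complex on $Z$, and we omit $H$ if it is empty. Locally this complex is $\Gr^F_kK(\cQ)$.

\begin{lemma}\label{euler}
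If $\theta$ acts on $\cQ$ by a non-zero scalar, then the natural projection
\[F_k\DR_{Z+H}(\cQ)\longrightarrow\Gr^F_k\DR_H(\cQ)\]
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
In \eqref{conetheta}, $\theta$ is a non-zero multiple of the inclusion, and the projection is the map from its cone to its cokernel.
\end{proof}

\begin{definition}\label{phi}
Let $W$ be the monodromy filtration of the nilpotent operator $\theta-\alpha$ on $\Gr^V_\alpha\mm$, centered at $0$. We put
\[\Phi_\alpha=\bigoplus_l\Gr^W_l\Gr^V_\alpha\mm,\]
with the induced filtration $F$.
\end{definition}

Since $\theta=\alpha$ on $\Phi_\alpha$, the complexes $\Gr^F_k\DR_H(\Phi_\alpha)$ are globally defined. The modules $\Phi_\alpha$ themselves are twisted $\dd_Z$-modules. Their global structure is studied by Schnell and Yang \cite{SY}.

\section{Injectivity along a smooth divisor}\label{smoothsec}

Let $Y$, $Z$ and $H$ be as in Section \ref{logsec}, and let $M$ be a mixed Hodge module supported on a projective subvariety $X\subseteq Y$. In this section we assume the following.
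\begin{itemize}
\item $L$ is a line bundle on $Y$ with $L^N\simeq\oo_Y(bZ+H)$, for positive integers $N$ and $b$. We put $a=b/N$.
\item $X$ has a Whitney stratification for which $M$ is constructible and $X\cap Z$ is a union of strata, and all of whose strata are transversal to $H$.
\end{itemize}

Let $\tau$ be a section of $L^N$ with divisor $bZ+H$. There is a unique logarithmic connection on $L$ for which $\tau$ is flat. Locally $\tau=t^bh\,e^N$, where $e$ is a frame of $L$ and $h$ is an equation of $H$. Then
\[\nabla e=-\Bigl(a\frac{dt}t+\frac1N\frac{dh}h\Bigr)e,\]
so $e$ behaves like the symbol $t^{-a}h^{-1/N}$. If $\nn$ is a filtered logarithmic module along $Z+H$, then so is $\nn\otimes L$, with
\[(m\otimes e)\xi=m\xi\otimes e-m\otimes\nabla_\xi e.\]
The connection does not affect the graded pieces of the de Rham complex, which are simply tensored with $L$. On modules killed by $t$, it replaces $\theta$ by $\theta+a$.

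Let $\mm'=j_*j^*\mm$. For $\alpha\in\QQ\cup\{\infty\}$ put
\[\cA_\alpha=\DR_{Z+H}(V_\alpha\mm'\otimes L),\]
where $V_\infty\mm'=\mm'$, and where $V_\alpha\mm'$ is filtered by the sheaves $V_\alpha\mm'\cap j_*j^*F_p\mm$. For $\alpha\le0$, this is the filtration induced by the Hodge filtration of $M(*Z)$, by \eqref{saturated}. The first step is the argument of Esnault and Viehweg.

\begin{prop}\label{filtered}
The map $H^i(Y,F_k\cA_{-a})\to H^i(Y,F_k\cA_\infty)$ is injective for all $i$ and $k$.
\end{prop}
\begin{proof}
For $\alpha>-a$, the operator $\theta$ is invertible on $\Gr^V_\alpha\mm'\otimes L$, so $\cA_\alpha/\cA_{<\alpha}$ is acyclic. Hence $\cA_{-a}\to\cA_\infty$ is a quasi-isomorphism if filtrations are ignored. It is therefore enough to show that $H^i(Y,F_k\cA_{-a})\to H^i(Y,\cA_{-a})$ is injective.

Let $U=Y\setminus(Z\cup H)$, and let $\rho$ be the \'etale cyclic cover of $U$ obtained by taking an $N$-th root of $\tau$. The flat bundle $L|_U$ is a direct summand of $\rho_*\oo$. So $(\mm\otimes L)|_U$ is a direct summand of the filtered module underlying $\rho_*\rho^*(M|_U)$. Take its open direct image, first across $Z\setminus H$ and then across $H$. The result is a module $\nn$ of Hodge type, to which Theorem \ref{strict} applies. It remains to prove that the inclusion $\cA_{-a}\to\DR(\nn)$ is a filtered quasi-isomorphism, and this is a local question.

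Locally, put $\mm_1=j_*(j^*\mm\cdot t^{-a})$. This is of Hodge type by the same covering argument. By \eqref{saturated}, we have $V_0\mm_1=V_{-a}\mm\cdot t^{-a}$ as filtered modules. Let $V^H$ denote the $V$-filtration along $H$. The de Rham complex of $\mm_1$ is constructible for the given stratification. So (V5) gives $\mm_1=V^H_{-1}\mm_1=V^H_{-1/N}\mm_1$, and therefore
\[V^H_0\nn=\mm_1\cdot h^{-1/N}.\]
The filtrations on the two sides agree off $H$ by construction. They agree everywhere by \eqref{saturated}, applied along $H$. Now consider the inclusions
\[\cA_{-a}=\DR_{Z+H}(V_0\mm_1\cdot h^{-1/N})\subseteq\DR_H(\mm_1\cdot h^{-1/N})\subseteq\DR(\nn).\]
The second is a filtered quasi-isomorphism by Lemma \ref{compare}, applied along $H$. The first is one by the same lemma applied to $\mm_1$, because the factor $h^{-1/N}$ does not affect the graded complexes.
\end{proof}

Fix $k$. For any mixed Hodge module $M$ on $Y$, put
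\[\cB(M)=F_k\DR_{Z+H}(V_0\mm\otimes L),\qquad \cG(M)=\Gr^F_kV_0\DR_H(\mm)\otimes L.\]
By Lemma \ref{compare}, $\cG(M)$ is quasi-isomorphic to $\Gr^F_k\DR_H(\mm)\otimes L$. There is a natural morphism of complexes
\[\pi_M:\cB(M)\longrightarrow\Gr^F_k\DR_{Z+H}(V_0\mm)\otimes L\longrightarrow\cG(M).\]
For $M(*Z)$, it is the projection $F_k\cA_0\to\Gr^F_k\cA_0$. In order to allow poles of any order, we also put
\[\cP=F_k\cA_\infty/F_{k-1}\cA_0.\]

\begin{prop}\label{square}
In the commutative diagram
\[\begin{CD}
\cB(M)@>>>F_k\cA_0@>>>F_k\cA_\infty\\
@V{\pi_M}VV @VVV @VVV\\
\cG(M)@>>>\Gr^F_k\cA_0@>>>\cP
\end{CD}\]
the horizontal maps induce quasi-isomorphisms between the cones of the vertical maps.
\end{prop}
\begin{proof}
The last two vertical maps are surjective with the same kernel $F_{k-1}\cA_0$. This settles the right square.

By Lemma \ref{exact} and \eqref{cone}, $\cB$ and $\cG$ are exact functors from mixed Hodge modules to complexes of sheaves. Hence so is $M\mapsto\Cone(\pi_M)$. The left square is induced by $M\to M(*Z)$, whose kernel and cokernel are supported on $Z$. So it suffices to show that $\pi_M$ is a quasi-isomorphism when $M$ is supported on $Z$.

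In that case $V_{<0}\mm=0$, so $V_0\mm$ is killed by $t$, and hence by $\theta=t\partial_t$. Thus $\theta=a\ne0$ on $\cQ=V_0\mm\otimes L$. By \eqref{cone}, $\cG(M)=\Gr^F_k\DR_H(\cQ)$, and $\pi_M$ is the quasi-isomorphism of Lemma \ref{euler}.
\end{proof}

\begin{theorem}\label{estimate}
For all $i$ and $k$, the kernel of $H^i(Y,\cG(M))\to H^i(Y,\cP)$ has dimension at most
\[\sum_{-a<\alpha\le0}\dim H^i(Z,\Gr^F_k\DR_H(\Phi_\alpha)\otimes L).\]
\end{theorem}
\begin{proof}
By Proposition \ref{square}, the outer square gives an exact Mayer--Vietoris sequence
\[H^i(\cB(M))\longrightarrow H^i(\cG(M))\oplus H^i(F_k\cA_\infty)\longrightarrow H^i(\cP).\]
So the kernel in question is a quotient of
\[\mathsf K=\ker\bigl(H^i(\cB(M))\to H^i(F_k\cA_\infty)\bigr).\]
Since $-a<0$, (V3) shows that $F_k\cA_{-a}$ is a subcomplex of $\cB(M)$. By Proposition \ref{filtered}, $\mathsf K$ meets the image of $H^i(F_k\cA_{-a})$ only in $0$. Therefore $\mathsf K$ injects into the $i$-th cohomology of
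\[\cB(M)/F_k\cA_{-a}=F_k\DR_{Z+H}\bigl((V_0\mm/V_{-a}\mm)\otimes L\bigr).\]
The filtrations $V$ and $W$ give a finite filtration of this complex. Its associated graded is the sum of the complexes $F_k\DR_{Z+H}(\Phi_\alpha\otimes L)$ for $-a<\alpha\le0$. On $\Phi_\alpha\otimes L$ we have $\theta=\alpha+a\ne0$, so Lemma \ref{euler} gives the bound.
\end{proof}

\section{Injectivity in the general case}\label{ambient}

Let $X$ be a projective variety, and let $D$ be the zero divisor of $s\in H^0(X,\oo_X(D))$. Suppose that $L^N(-bD)$ is globally generated, and let $h$ be a general section of it. We reduce this situation to that of Section \ref{smoothsec}.

Embed $X$ in a smooth projective variety $Y_0$ to which $L$ and $\oo_X(D)$ extend, as line bundles $L_0$ and $L_1$. A product of projective spaces will do, since every line bundle is a difference of very ample ones. Let $Y$ be the total space of $L_1\oplus(L_0^N\otimes L_1^{-b})$, and embed $X$ in $Y$ by $(s,h)$. Let $Z$ and $H$ be the divisors on which the first and the second tautological section vanish. They are smooth and transversal. They cut out on $X$ the divisor $D$ and the divisor of $h$, which we also call $H$. The pull-back of $L_0$, again written $L$, satisfies $L^N\simeq\oo_Y(bZ+H)$. Finally, a Whitney stratification of $X$ adapted to $M$ and $D$ can be fixed before $h$ is chosen, and then $H$ is transversal to its strata by Bertini's theorem.

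If $L^N\simeq\oo_X(bD)$, then $h$ vanishes nowhere, and we remove $H$ from $Y$. If in addition $X$ is smooth, we can simply take $Y$ to be the total space of $\oo_X(D)$.

The modules $\Phi_\alpha$ of the introduction are those of Definition \ref{phi}, for any such embedding. Locally the embedding is a graph embedding for an equation of $D$. So the vanishing of $F_k\Phi_\alpha$ is a condition on the nearby or vanishing cycles of $M$, and it does not depend on the choices.

\begin{proof}[Proof of Theorem \ref{main}]
Here $H=\emptyset$. The map $\cG(M)\to\cP$ factors through $\cG(M(*Z))=\Gr^F_k\cA_0$. So the first assertion follows from Theorem \ref{estimate} and Lemma \ref{compare}.

If $k=p(M)$, then $F_{k-1}\cA_0=0$, and $\cG(M)\to\cP$ is the restriction map $S(M)\otimes L\to j_*j^*(S(M)\otimes L)$. It factors through $S(M)\otimes L(E)$ for every effective Cartier divisor $E$ supported on $D$.
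\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
A general $D$ is transversal to the strata of a Whitney stratification adapted to $M$. By (V5), $\Phi_\alpha=0$ for $\alpha>-1$. Apply Theorem \ref{main} with $a=1/m\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aux}]
Take $a$ so small that $\Gr^V_\alpha\mm=0$ for $-a<\alpha<0$. If $F_k\Phi_0=0$, the bound in Theorem \ref{estimate} is zero. By \eqref{nonchar}, applied to $M$ and to $M(*Z)$, the first map in the statement is the one induced by $\cG(M)\to\cG(M(*Z))$. For $k=p(M)$, the map $\cG(M)\to\cP$ is the same restriction map as in the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
Theorem \ref{wu} is obtained as follows. If $L$ is semi-ample, choose $D\in|L^m|$ with $D\ge E$. If $L$ is nef and big, use Kodaira's lemma to choose $D\ge E$ such that $A=L^m(-D)$ is ample. Then $L-aD$ equals $(1-am)L$ or $(1-am)L+aA$, so it is semi-ample for $0<a\le1/m$. If $M$ is pure with strict support $X$, the map $\partial_t:F_{p-1}\Gr^V_{-1}\mm\to F_p\Gr_0^V\mm$ is surjective for all $p$ \cite[\S5.1]{Sai88}. Hence $F_{p(M)}\Phi_0=0$, and Theorem \ref{aux} applies.
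\end{remark}

\begin{remark}\label{KSproof}
We deduce \eqref{KS} by induction on the dimension of the support of $M$. Let $L$ be ample, and let $D\in|L^m|$ be general, with $m\gg0$. By Corollary \ref{general} and \eqref{nonchar}, there is an injection
\[H^i(X,\Gr^F_k\DR(M)\otimes L)\hookrightarrow H^i(X,\Gr^F_k\DR(M(!D))\otimes L^{m+1}).\]
The morphism $M(!D)\to M$ is surjective, and its kernel has support of smaller dimension. So the target vanishes for $i>0$, by induction for the kernel and by Serre vanishing for $M$.
\end{remark}

\section{Differential forms and the minimal exponent}

In this section $X$ is smooth of dimension $n$, $D$ is reduced, $M=\QQ^H_X[n]$, and $Y$ is the total space of $\oo_X(D)$. By \cite[Proposition 3.11]{Sai90} and the compatibility of $\Gr^F\DR$ with projective direct images \cite[\S2.3]{Sai88},
\begin{align*}
\Gr^F_{-p}\DR(M)&\simeq\Omega_X^p[n-p],\\
\Gr^F_{-p}\DR(M(*D))&\simeq R\mu_*\Omega^p_{X'}(\log D')[n-p].
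\end{align*}
A morphism between these objects factors through the torsion-free sheaf $\mu_*\Omega^p_{X'}(\log D')$, so it is determined by its restriction to $X\setminus D$. Hence \eqref{formmap} is the map of Theorem \ref{main} for
\[k=-p,\qquad i=p+q-n.\]

We need three known facts about the modules $\Phi_\alpha$ with $-1<\alpha\le0$. By (V5), they are supported on $\Sing D$.

First, for an integer $r\ge0$ and a rational number $\beta\in(0,1]$, one has
\begin{equation}\label{minexp}
\mexp(D)\ge r+\beta\quad\Longleftrightarrow\quad F_{r-n}\mm\subseteq V_{-\beta}\mm.
\end{equation}
This is Saito's description of the minimal exponent; see \cite[\S1.3]{Sai16} and \cite{MP}.

Second, put $\Psi=\bigoplus_{-1<\alpha<0}\Phi_\alpha$, and let $\DD$ denote Grothendieck duality. Locally on $X$,
\begin{equation}\label{dual}
\begin{aligned}
\DD\,\Gr^F_k\DR(\Phi_0)&\simeq\Gr^F_{-n-k}\DR(\Phi_0),\\
\DD\,\Gr^F_k\DR(\Psi)&\simeq\Gr^F_{-n-k-1}\DR(\Psi).
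\end{aligned}
\end{equation}
Indeed, the $l$-th summands of $(\Phi_0,F_\bullet)$ and $(\Psi,F_{\bullet-1})$ underlie polarizable Hodge modules of weights $n+l$ and $n-1+l$. The $l$-th power of the monodromy logarithm identifies $\Gr^W_l$ with $\Gr^W_{-l}(-l)$ \cite[\S5.1, \S5.2]{Sai88}. So the duals of these two filtered modules are their Tate twists by $n$ and $n-1$. Since duality exchanges $\Gr^F_k\DR$ and $\Gr^F_{-k}\DR$ \cite[\S2.4]{Sai88}, we get \eqref{dual}.

Third, suppose that the singularities of $D$ are isolated. Then $\Gr^F_{q-n}\DR(\Phi_\alpha)$ is quasi-isomorphic to a skyscraper sheaf in degree $0$. Its stalks are Hodge graded pieces of the vanishing cohomology, and its length at a point is the multiplicity of $q-\alpha$ in the spectrum at that point; see \cite{SS}.

\begin{proof}[Proof of Theorem \ref{forms}]
Since $a\le1$, only indices $\alpha\in(-1,0]$ occur in Theorem \ref{main}.

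In case (1), \eqref{minexp} gives $F_{-p}\mm\subseteq V_{-a}\mm$. So $F_{-p}\Phi_\alpha=0$ for $\alpha>-a$.

In case (2), apply \eqref{minexp} with $r=p$ and $\beta$ small to get $F_{p-n}\Phi_0=0$. Apply it with $r=p-1$ and $\beta=1$ to get $F_{p-n-1}\Psi=0$; for $p=0$ this vanishing is trivial. By \eqref{dual}, the complexes $\Gr^F_{-p}\DR(\Phi_0)$ and $\Gr^F_{-p}\DR(\Psi)$ are acyclic.

For case (3), let $\delta=\dim\Sing D$. The complexes in \eqref{dual} have cohomology sheaves in degrees $\le0$, with support of dimension at most $\delta$. Each is locally the dual of another such complex, so it has no cohomology sheaves in degrees $<-\delta$. Hence $H^i(\Gr^F_k\DR(\Phi_\alpha)\otimes L)=0$ for $|i|>\delta$.

The bound by the spectrum is Theorem \ref{main} for $i=0$ and $k=q-n$.

It remains to treat the sheaf $\Omega_X^p(\log D)$ in case (1). Put $r=n-p$ and $k=-p$. The module $\mm$ has no $t$-torsion, so we can regard $\mm(Z)=\mm\cdot t^{-1}$ as a submodule of $\mm'$. Filter it by $F_\bullet\mm\cdot t^{-1}$, and put
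\[\cC=\Gr^F_k\DR_Z(\mm(Z)\otimes L).\]
By \eqref{minexp}, $F_{k-1}\mm\subseteq V_{-1}\mm$. Therefore $F_{k-1}\DR_Z(\mm(Z)\otimes L)=F_{k-1}\cA_0$, and we have inclusions $\Gr^F_k\cA_0\subseteq\cC\subseteq\cP$. By Theorem \ref{estimate}, the map $\cG(M)\to\cC$ is injective on cohomology.

The complex $\cC$ consists of vector bundles on $X$, in degrees $-r,\dots,0$. So $\mathcal H^{-r}(\cC)$ is reflexive. Outside $\Sing D$, which has codimension at least $2$ in $X$, we have $\cC=\Gr^F_k\cA_0$. Hence $\mathcal H^{-r}(\cC)=\Omega^p_X(\log D)\otimes L$. The map from $\cG(M)\simeq\Omega^p_X\otimes L[r]$ to $\cC$ factors through the inclusion into $\mathcal H^{-r}(\cC)[r]$. This inclusion is therefore injective on cohomology.
\end{proof}

\section{Optimality}

For a subvariety $\Gamma$ of codimension $r$ in a smooth projective variety, we write $[\Gamma]\in H^r(\Omega^r)$ for its class. Throughout this section $r\ge1$ and $a=l/d$, with integers $1\le l\le d$.

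\subsection{A node}

\begin{example}\label{node}
Let $X=\PP(\oo\oplus\oo(1)^{\oplus r})$ over $\PP^r$, so that $n=2r$. Its tautological bundle $A$ is globally generated. Let $\Gamma\simeq\PP^r$ be the section given by the quotient $\oo$. Then $A|_\Gamma$ is trivial, the conormal bundle of $\Gamma$ is $\oo(1)^{\oplus r}$, and $\mathcal I_\Gamma\otimes A$ is globally generated. Let $D\in|A^d|$ be general among the divisors containing $\Gamma$, and put $L=A^l$.

The divisor $D$ is smooth off $\Gamma$. Along $\Gamma$, the differential of its equation is a general section of $\oo(1)^{\oplus r}$. So $D$ has exactly one singular point, with local equation $x_1y_1+\dots+x_ry_r$. Its spectrum is $\{r\}$, and $\mexp(D)=r$.

Choose $g\in H^0(X,L)$ which does not vanish on $\Gamma$. The class $g[\Gamma]\in H^r(X,\Omega_X^r\otimes L)$ is non-zero, because $\Gamma^2=(-1)^r$. It lies in the kernel of \eqref{formmap}, because $[\Gamma]$ maps to zero in
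\[H^r(X',\Omega^r_{X'}(\log D'))=\Gr^r_FH^{2r}(X\setminus D,\CC).\]
Here $p=q=r$. So equality cannot be allowed in conditions (2) and (3) of Theorem \ref{forms}, and the bound by the spectrum is attained.
\end{example}

\subsection{Two lemmas on cycle classes}
Let $e\ge3$ and $\sigma=(r+1)(e-2)$. In $\PP=\PP^{2r+1}$, with coordinates $v_0,\dots,v_r,w_0,\dots,w_r$, consider
\[X_0=\Bigl\{\sum_i(v_i^e-w_i^e)=0\Bigr\}\ \supset\ \Lambda=\{v_i=w_i\text{ for all }i\}.\]
The ring
\[R=\CC[v,w]/(v_i-w_i,\ v_i^{e-1}:0\le i\le r)\]
is Artinian and Gorenstein. Its socle $R_\sigma$ is spanned by $\kappa=(v_0\cdots v_r)^{e-2}$. The following is a standard consequence of Griffiths' residue calculus \cite{Gri}.

\begin{lemma}\label{fermat}
For a homogeneous polynomial $g$ of degree $\sigma$, the class $g[\Lambda]\in H^r(X_0,\Omega^r_{X_0}(\sigma))$ vanishes if and only if $g=0$ in $R$.
\end{lemma}
\begin{proof}
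Let $J$ be the Jacobian ring of $X_0$. It is Gorenstein, with socle in degree $2\sigma$. The partial derivatives give an exact sequence
\[0\longrightarrow\scrt_\PP(-\log X_0)\longrightarrow\oo(1)^{\oplus(2r+2)}\longrightarrow\oo(e)\longrightarrow0.\]
The associated Koszul resolution of $\bigwedge^r\scrt_\PP(-\log X_0)$ gives isomorphisms
\[J_{\sigma+m}\simeq H^r(\PP,\Omega_\PP^{r+1}(\log X_0)(m)),\]
compatible with multiplication by polynomials. By Bott vanishing, the residue identifies the right side with $H^r(X_0,\Omega_{X_0}^r(m))$ for $m>0$, and with its primitive part for $m=0$.

Let $\lambda$ be the hyperplane class. The primitive class $\eta=[\Lambda]-\lambda^r/e$ is non-zero, since $\Lambda^2$ is an integer and $(\lambda^r/e)^2=1/e$. By Bott vanishing $g\lambda^r=0$, so $g[\Lambda]=g\eta$. As $J$ is Gorenstein, $g\mapsto g\eta\in J_{2\sigma}$ is a non-zero functional. It kills the Jacobian ideal. It also kills the ideal of $\Lambda$, by the projection formula. So it factors through the one-dimensional space $R_\sigma$.
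\end{proof}

\begin{remark}\label{quartic}
Take $r=1$, $e=4$ and $L=\oo(1)$. By the lemma, $v_0[\Lambda]$ is a non-zero class in $H^1(X_0,\Omega^1\otimes L)$. It dies in $H^1(X_0,\Omega^1\otimes L(E))$ for $E\in|L^m|$ and $m\gg0$. So Theorem \ref{wu} does not hold verbatim for the higher graded pieces. The class also dies in $H^1(X_0,\Omega^1(\log\Lambda)\otimes L)$. So the proportionality of $L$ and $D$ in Theorem \ref{main} cannot be replaced by ampleness of $L$, and $H$ cannot be omitted from Theorem \ref{aux}, even for smooth $D$.
\end{remark}

\begin{lemma}\label{cycle}
Let $X'$ be a smooth projective variety and $\Sigma$ a simple normal crossings divisor, possibly empty. Let $\Gamma\not\subseteq\Sigma$ be a subvariety of codimension $r$, and let $\beta$ be a global section of $\Omega^m_{X'}(\log\Sigma)\otimes A$, for a line bundle $A$. If the pull-back of $\beta$ to a dense smooth open subset of $\Gamma$ vanishes, then $[\Gamma]\wedge\beta=0$ in $H^r(X',\Omega_{X'}^{r+m}(\log\Sigma)\otimes A)$.
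\end{lemma}
\begin{proof}
The class comes from cohomology with support in $\Gamma$. For a vector bundle, $H^r_\Gamma$ injects into the local cohomology at the generic point of $\Gamma$, since $H^r$ with support in codimension greater than $r$ vanishes. If $x_1,\dots,x_r$ are equations of $\Gamma$ at its generic point, our class is represented there by $dx_1\wedge\dots\wedge dx_r\wedge\beta/(x_1\cdots x_r)$. The numerator vanishes modulo $(x_1,\dots,x_r)$, so the class is zero.
\end{proof}

\subsection{The bound on the minimal exponent}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $a=l/d$ with $l\ge2$ and $1/d<\varepsilon$. Put $e=l(l-1)+2$ and $c=(r+1)(l-1)$, so that $\sigma=lc$. With $X_0$ and $\Lambda$ as above, let
\[X=X_0\times\PP^{l-1},\qquad\Pi=\Lambda\times\PP^{l-1},\qquad A=\oo(c)\boxtimes\oo(1),\qquad L=A^l.\]
Then $n=2r+l-1$, and $\Pi$ has codimension $r$. We first construct a non-zero class in $H^r(X,\Omega_X^{n-r}\otimes L)$, then a divisor $D\in|A^d|$, and finally we show that \eqref{formmap} kills the class.

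\medskip\noindent\emph{Step} 1.
Let $u_1,\dots,u_l$ be coordinates on $\PP^{l-1}$. Choose general sections
\[z_j=\sum_{m=1}^lz_{jm}u_m\in H^0(X,A),\qquad1\le j\le l-1,\]
where the $z_{jm}$ are homogeneous of degree $c$ in $v,w$. Let $\Delta_m$ be the minor of $(z_{jm})$ obtained by deleting the $m$-th column.

The minors $\Delta_1,\dots,\Delta_l$ are linearly independent in $R_{\sigma-c}$. This is an open condition, so one example suffices. Take $z_j=Pu_j+Qu_{j+1}$, with $P=(v_0\cdots v_r)^{l-1}$ and $Q=Pv_0/v_1$. Then the $\Delta_m=P^{m-1}Q^{l-m}$ are distinct monomials in $v$, with all exponents at most $l(l-1)=e-2$.

The pairing $R_c\times R_{\sigma-c}\to R_\sigma$ is perfect. So there is a section $z_0=\sum_m z_{0m}u_m$ of $A$ such that
\begin{equation}\label{dualbasis}
z_{0m}\Delta_{m'}=(-1)^{m-1}\delta_{mm'}\,\kappa\quad\text{in }R_\sigma.
\end{equation}
Consider the twisted forms
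\begin{align*}
\beta&=\sum_{j=1}^{l-1}(-1)^{j-1}z_j\,dz_1\wedge\dots\wedge\widehat{dz_j}\wedge\dots\wedge dz_{l-1}\in H^0(X,\Omega_X^{l-2}\otimes A^{l-1}),\\
\gamma&=\sum_{j=0}^{l-1}(-1)^{j}z_j\,dz_0\wedge\dots\wedge\widehat{dz_j}\wedge\dots\wedge dz_{l-1}\in H^0(X,\Omega_X^{l-1}\otimes A^{l}).
\end{align*}
They can be computed with any local connection on $A$ in place of $d$. We claim that
\begin{equation}\label{classes}
[\Pi]\wedge z_0\beta=0\qquad\text{and}\qquad[\Pi]\wedge\gamma\ne0.
\end{equation}

Use the K\"unneth decomposition. By Akizuki--Nakano vanishing, we have $H^r(X_0,\Omega_{X_0}^{r+m}(\sigma))=0$ for $m>0$. So only the components of $z_0\beta$ and $\gamma$ of form degree $0$ on $X_0$ matter, and these are found by treating the $z_{jm}$ as constants. Let $du=du_1\wedge\dots\wedge du_l$, let $du_{\widehat m}$ be the same product with $du_m$ omitted, and let $\iota$ be contraction with $\sum u_m\partial/\partial u_m$. The two components are
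\[\sum_{m,m'}z_{0m}\Delta_{m'}\otimes u_m\,\iota(du_{\widehat{m'}})\qquad\text{and}\qquad\sum_m(-1)^{m-1}z_{0m}\Delta_m\otimes\iota(du).\]
By \eqref{dualbasis}, on reducing the coefficients to $R_\sigma$ they become $\kappa\otimes\iota\iota(du)=0$ and $l\kappa\otimes\iota(du)\ne0$. Lemma \ref{fermat} now gives \eqref{classes}. Note that $[\Pi]\wedge\gamma$ lies in $H^r(X,\Omega_X^{n-r}\otimes L)$.

\medskip\noindent\emph{Step} 2.
Let $g$ be a general homogeneous polynomial of degree $d$ in $l-1$ variables. Let $f_0$ be a general section of the globally generated sheaf $\mathcal I_\Pi\otimes A^d$. Define $D$ by the section
\[f=f_0+g(z_1,\dots,z_{l-1})\in H^0(X,A^d).\]
Then $L\sim_\QQ aD$. By Bertini's theorem, $D$ is smooth off $\Pi$. Moreover $D\cap\Pi=\{g(z)=0\}$ is smooth off
\[\Pi_0=\Pi\cap\{z_1=\dots=z_{l-1}=0\},\]
which is itself smooth of dimension $r$. So $\Sing D\subseteq\Pi_0$.

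Along $\Pi_0$ we have $df=df_0$, since $d\geq2$. This is a general section of the globally generated rank $r$ bundle $(\mathcal I_\Pi/\mathcal I_\Pi^2\otimes A^d)|_{\Pi_0}$, so it vanishes transversally at finitely many points. At such a point, write $f_0=\sum x_iy_i$, where $x_1,\dots,x_r$ are equations of $\Pi$. Then $(x,y,z_1,\dots,z_{l-1})$ are local coordinates, and
\[f=x_1y_1+\dots+x_ry_r+g(z_1,\dots,z_{l-1}).\]
This is an isolated weighted homogeneous singularity, and its minimal exponent is the sum of the weights. Hence $D$ is reduced, and
\[\mexp(D)\ge r+\frac{l-1}d>r+a-\varepsilon.\]

\medskip\noindent\emph{Step} 3.
Choose $\mu$ to be an isomorphism outside $\Sing D$. We omit $\mu^*$ from the notation for forms and line bundles. Let $\nabla$ be the flat connection on $A$, with logarithmic poles along $D'$, for which $\nabla f=0$. As a morphism of sheaves of vector spaces, it acts on the groups $H^r(X',\Omega^\bullet_{X'}(\log D')\otimes A^m)$. Cycle classes come from the cohomology of the sheaf of closed $r$-forms. So for any cycle $\Gamma$ of codimension $r$ and any global twisted logarithmic form $\omega$,
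\begin{equation}\label{leibniz}
\nabla([\Gamma]\wedge\omega)=\pm[\Gamma]\wedge\nabla\omega.
\end{equation}
We have $\nabla\beta=(l-1)\nabla z_1\wedge\dots\wedge\nabla z_{l-1}$, and therefore
\begin{equation}\label{gamma}
\gamma=\frac{z_0}{l-1}\nabla\beta-\nabla z_0\wedge\beta=\frac l{l-1}\,z_0\nabla\beta-\nabla(z_0\beta).
\end{equation}
By \eqref{classes} and \eqref{leibniz}, $\mu^*[\Pi]\wedge\nabla(z_0\beta)=0$.

We show that $\mu^*[\Pi]\wedge\nabla\beta=0$ as well. Write
\[\mu^*[\Pi]=[\Pi']+\sum_\nu m_\nu[\Gamma_\nu],\]
where $\Pi'$ is the strict transform and each $\Gamma_\nu$ is mapped to a singular point of $D$. The holomorphic form $\beta$ vanishes at these points. So $[\Gamma_\nu]\wedge\beta=0$ by Lemma \ref{cycle} with $\Sigma=\emptyset$, and then $[\Gamma_\nu]\wedge\nabla\beta=0$ by \eqref{leibniz}.

On $\Pi\setminus D$ we have $f=g(z)\ne0$. There the equation $\nabla f=0$ reads
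\[\sum_{j=1}^{l-1}\frac{\partial g}{\partial z_j}(z)\,\nabla z_j=0,\]
and the coefficients are not all zero, by Euler's identity. So $\nabla\beta$ pulls back to zero on $\Pi\setminus D$. By Lemma \ref{cycle} with $\Sigma=D'$, we get $[\Pi']\wedge\nabla\beta=0$.

It follows from \eqref{gamma} that $\mu^*[\Pi]\wedge\gamma=0$ in $H^r(X',\Omega^{n-r}_{X'}(\log D')\otimes L)$. Thus \eqref{formmap} kills the non-zero class $[\Pi]\wedge\gamma$.
\end{proof}

\begin{thebibliography}{CCM23}

\bibitem[Amb14]{Amb} F.~Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150} (2014), 999--1023.

\bibitem[CP23]{CP} J.~Cao and M.~P\u aun, \emph{$\partial\bar\partial$-lemmas and a conjecture of O.~Fujino}, preprint, 2023.

\bibitem[CCM23]{CCM} T.~O.~M.~Chan, Y.-J.~Choi and S.~Matsumura, \emph{An injectivity theorem on snc compact K\"ahler spaces: an application of the theory of harmonic integrals on log-canonical centers via adjoint ideal sheaves}, arXiv:2307.12025.

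\bibitem[CDO26]{CDO} Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[EV86]{EV86} H.~Esnault and E.~Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986), 161--194.

\bibitem[EV92]{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fuj13]{Fuj} O.~Fujino, \emph{Injectivity theorems}, arXiv:1303.2404.

\bibitem[Gri69]{Gri} P.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem[Kol86]{Kol} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

\bibitem[Kov25]{Kov} S.~Kov\'acs, \emph{Complexes of differential forms and singularities: the injectivity theorem}, arXiv:2505.09912.

\bibitem[MP20]{MP} M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020); arXiv:1807.01935.

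\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai16]{Sai16} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[SS85]{SS} J.~Scherk and J.~H.~M.~Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985), 641--665.

\bibitem[Sch14]{Sch} C.~Schnell, \emph{On Saito's vanishing theorem}, arXiv:1407.3295.

\bibitem[SY23]{SY} C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[SZ22]{SZ} J.~Shentu and C.~Zhao, \emph{Koll\'ar's package for twisted Saito's S-sheaves}, arXiv:2210.04131.

\bibitem[Suh18]{Suh} J.~Suh, \emph{Vanishing theorems for mixed Hodge modules and applications}, J. Eur. Math. Soc. \textbf{20} (2018), 2589--2606.

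\bibitem[Wei17]{Wei} C.~Wei, \emph{Logarithmic comparison with smooth boundary divisor in mixed Hodge modules}, arXiv:1710.07407.

\bibitem[Wu15]{Wu15} L.~Wu, \emph{Vanishing and injectivity theorems for Hodge modules}, arXiv:1505.00881.

\bibitem[Wu18]{Wu18} L.~Wu, \emph{Vanishing and injectivity for $\mathbb R$-Hodge modules and $\mathbb R$-divisors}, arXiv:1809.03469.

\end{thebibliography}

\end{document}
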